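\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Height-independent curvature estimates]{Optimal height-independent interior estimates for special Lagrangian curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graph of constant special Lagrangian curvature over a ball of radius $R$ has curvature at most $Ce^{C/R}$ at the center, provided that the phase is critical or the graph is convex. The constant depends only on the dimension, and no bound on the height or the gradient is assumed. We also show by examples that this rate is optimal.
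\end{abstract}
\maketitle

\section{Introduction}

The special Lagrangian curvature equation
\begin{equation}\label{SLC}
\sum_{i=1}^n\arctan\kappa_i=\Theta
\end{equation}
prescribes a constant phase $\Theta$ for the principal curvatures of a hypersurface $M\subset\R^{n+1}$. Smith \cite{Smith} introduced it as a geometric counterpart of the equation $\sum\arctan\lambda_i(D^2u)=\Theta$ of Harvey-Lawson \cite{HL}. At the critical phase $\Theta=\frac{(n-2)\pi}2$, it describes minimal surfaces when $n=2$ and hypersurfaces of constant positive scalar curvature when $n=3$.

Qiu-Zhou \cite[Theorem 1.1]{QZ} proved an interior curvature estimate for the graph of a solution $u$ when the phase is critical or $u$ is convex. Their constant depends on $\|u\|_{L^\infty}$, through a gradient estimate. For minimal graphs in $\R^3$, on the other hand, the classical estimate $|\kappa(0)|\le C/R$ of Heinz \cite{Heinz} needs no information on the size of $u$. Our main result is an estimate of this kind in every dimension, in both cases treated in \cite{QZ}.

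\begin{theorem}\label{main}
Let $M$ be a smooth graph over $B_R\subset\R^n$, $n\ge2$, satisfying \eqref{SLC}. Suppose that $n\ge3$ and $|\Theta|=\frac{(n-2)\pi}2$, or that $M$ is convex. Then
\begin{equation}\label{est}
|\kappa(0)|\le Ce^{C/R},
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

Thus $|\kappa(x)|\le C\exp(C/\operatorname{dist}(x,\partial\Omega))$ for all such graphs over any domain $\Omega$. The dependence on the radius cannot be found by scaling, since \eqref{SLC} is not invariant under dilations. Indeed, touching $M$ from above by hemispheres of radius $r<R$ shows that
\begin{equation}\label{radius}
R\le\cot(\Theta/n)\qquad\text{if }\Theta>0.
\end{equation}
The next theorem shows that the rate in \eqref{est} is optimal. The choice $k=n-2$ gives the critical phase.

\begin{theorem}\label{sharp}
Let $1\le k\le n-1$ be an integer and $\Theta=\frac{k\pi}2$. There is $c=c(n)>0$ such that for every $R\le c$, equation \eqref{SLC} has a smooth convex solution $u$ on $B_R$ with
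\[
|Du|\le1,\qquad|\kappa(0)|\ge e^{c/R}.
\]
\end{theorem}

For convex solutions of any other fixed phase the bound is polynomial in $1/R$; see Lemma \ref{poly}.

For the special Lagrangian equation, interior Hessian estimates are due to Warren-Yuan \cite{WarrenYuan}, Chen-Warren-Yuan \cite{CWY} and Wang-Yuan \cite{WangYuan}. Exponential bounds under semiconvexity assumptions were studied by Ding \cite{Ding} and Mooney-Shankar \cite{MS}, and the latter paper shows that its linear exponent is optimal. For the scalar curvature equation we refer to Guan-Qiu \cite{GQ}, Qiu \cite{Qiu} and Qiu-Yan \cite{QY}. The estimate in \cite{QY} holds in all dimensions and depends on the height and the gradient. For \eqref{SLC} itself, the examples of Qiu-Tao \cite{QT} and Wu \cite{Wu} show that curvature estimates can fail for nonconvex solutions away from the critical phase.

The main obstacle to removing the height is the existence of thin vertical tubes. For instance, the spindles of Gauss curvature one in $\R^3$ can collapse onto a segment of length $\pi$. Their products with a vertical line are convex solutions of critical phase in a unit ball of $\R^4$. They have arbitrarily large curvature, and their normals lie in a closed hemisphere. We must therefore use the fact that $u$ is defined on a whole ball.

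The proof has three ingredients. First, the logarithm of the volume element of the Gauss lift $(X,\nu)$ is almost subharmonic at the critical phase. This bounds the two smallest curvatures by $(\sup\kappa_1)^{1-2/n}$, so the epigraph is almost convex on scales much larger than $1/\sup\kappa_1$. Second, on these scales a graph cannot resemble a closed tube, because the tube would have a bottom. This gives a Poincar\'e inequality in which, up to a small error, only the directions of large curvature are differentiated (Lemma \ref{poincare}). Third, after dilating $B_R$ to unit size, the Gauss lift satisfies a Sobolev inequality uniformly in $R$. Together with a Jacobi inequality, these allow a De Giorgi iteration for $R\log\kappa_1$, which replaces the mean value inequality used in \cite{QZ}.

\section{Preliminary Lemmas}

Balls in $\R^n$ and $\R^{n+1}$ are written $B_r$ and $\BB_r$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, and $f\approx g$ means $cg\le f\le Cg$. Integrals without a measure are taken with respect to the area of $M$.

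For the graph $X=(x,u(x))$, put $W=\sqrt{1+|Du|^2}$, $\nu=(Du,-1)/W$ and $v=1/W$. Let $t$ be the last coordinate of $\R^{n+1}$ and $E_{n+1}$ the corresponding unit vector. The shape operator $A=d\nu$ has matrix $(h_{ij})$ in an orthonormal frame $\{e_i\}$, and eigenvalues $\kappa_1\ge\dots\ge\kappa_n$. Pointwise computations are made in a frame of principal directions. A function $f$ on $\R^{n+1}$ has covariant Hessian $f_{ij}=D^2f(e_i,e_j)-h_{ij}D_\nu f$ on $M$. In particular,
\begin{equation}\label{height}
t_{ij}=vh_{ij},\qquad\nabla v=-A\nabla t,\qquad|\nabla t|^2=1-v^2.
\end{equation}

Let $\sigma_j$ be the elementary symmetric functions of $\kappa$, and let $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$. We write $(\kappa|i)$ for $\kappa$ with $\kappa_i$ deleted. The Newton tensors are defined by $T_{-1}=0$ and $T_j=\sigma_jI-T_{j-1}A$. They are divergence free, $T_j$ has eigenvalues $\sigma_j(\kappa|i)$, and $\tr(T_{j-1}A)=j\sigma_j$.

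\begin{defn}
For $1\le k\le n-1$, we say that $M$ is of type $k$ if $\kappa\in\overline\Gamma_{k+1}$ and $\kappa_{n-1}\ge|\kappa_n|$ at every point.
\end{defn}

\begin{lem}\label{type}
If $M$ is of type $k$, then for $0\le j\le k$ and $1\le i\le k$,
\[
\sigma_j\approx\kappa_1\cdots\kappa_j,\qquad|T_j|\le C\sigma_j,\qquad\kappa_i\sigma_{k-1}(\kappa|i)\ge c\sigma_k.
\]
\end{lem}

\begin{proof}
Recall that $\kappa\in\overline\Gamma_{j+1}$ implies $(\kappa|i)\in\overline\Gamma_j$. Hence $\sigma_j\ge\kappa_1\sigma_{j-1}(\kappa|1)$, and by induction $\sigma_j\ge\kappa_1\cdots\kappa_j$ on $\overline\Gamma_{j+1}$. Applied to $(\kappa|i)$, this gives $\kappa_i\sigma_{k-1}(\kappa|i)\ge\kappa_1\cdots\kappa_k$. The upper bounds hold because $|\kappa_i|$ is nonincreasing in $i$.
\end{proof}

After a dilation by the factor $1/\rho$, equation \eqref{SLC} becomes
\begin{equation}\label{scaled}
\sum_{i=1}^n\arctan\frac{\kappa_i}\rho=\Theta,\qquad0<\rho\le1.
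\end{equation}
Let $(G^{ij})$ be the inverse of $G=\rho^2I+A^2$, and set
\begin{gather*}
V=\sqrt{\det G},\qquad\omega=\sqrt{\rho^2+\kappa_n^2},\\
\tau=\sum_iG^{ii},\qquad P=\sum_i\kappa_iG^{ii},\qquad S=\sum_i\kappa_i^2G^{ii}.
\end{gather*}
Note that $S\le n$ and $|P|\le\sqrt{n\tau}$. Most of the work concerns solutions of \eqref{scaled} in the following two cases.
\begin{itemize}
\item[(a)] $n\ge3$ and $\Theta=\frac{(n-2)\pi}2$. Here we put $k=n-2$.
\item[(b)] $M$ is convex and $|\Theta-\frac{k\pi}2|\le\frac\pi4$ for an integer $1\le k\le n-1$.
\end{itemize}
In both cases we write $\widehat V=\rho^{k+2-n}V$.

\begin{lem}\label{algebra}
In cases (a) and (b), $M$ is of type $k$, and
\begin{gather}
\kappa_k\ge c\rho,\qquad\kappa_{k+1}\le C\omega,\qquad\kappa_n\le C\rho,\label{alg1}\\
\tau\approx\omega^{-2},\qquad\widehat V\approx\omega^2\sigma_k,\qquad\widehat VP\ge c\rho^2\sigma_{k-1}.\label{alg2}
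\end{gather}
Where $\kappa_n<0$, we also have
\begin{equation}\label{inverse}
\sum_{i=1}^n\frac1{\kappa_i}<0,\qquad\text{and hence}\qquad\kappa_n\ge-\frac{\kappa_1}2.
\end{equation}
\end{lem}

\begin{proof}
In case (a), write $\kappa_i=\rho\cot\phi_i$, where $0<\phi_1\le\dots\le\phi_n$ and $\sum\phi_i=\pi$. Since $\phi_{n-1}+\phi_n<\pi$, we have $\kappa_{n-1}\ge|\kappa_n|$ and $\kappa_{n-1}>0$. If $\kappa_n<0$, then $\sum_{i<n}\phi_i<\frac\pi2$, so $-\tan\phi_n=\tan\sum_{i<n}\phi_i>\sum_{i<n}\tan\phi_i$. This is \eqref{inverse}. Thus $\sigma_{n-1}>0$ on the whole level set \eqref{scaled}. That set is connected and meets the positive cone, so it lies in $\Gamma_{n-1}$.

The inequalities \eqref{alg1} follow, in order, from
\[
\phi_{n-2}\le\frac\pi3,\qquad\sin\phi_n\le\sum_{i<n}\sin\phi_i\le(n-1)\sin\phi_{n-1},\qquad\phi_n\ge\frac\pi n.
\]
With Lemma \ref{type} they give the first two relations in \eqref{alg2}. For the third, let $\alpha=\sum_{i\le k}\phi_i\in[\phi_k,\pi-\frac{2\pi}n]$. Then
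\begin{align*}
2\rho P=\sum_i\sin2\phi_i&\ge\sin2\alpha+\sin2\phi_{n-1}+\sin2\phi_n\\
&=4\sin\alpha\sin\phi_{n-1}\sin\phi_n\ge\frac{c\rho^3}{\kappa_k\omega^2}.
\end{align*}

In case (b), the angles $\theta_i=\arctan(\kappa_i/\rho)\ge0$ satisfy $n\theta_k\ge\frac\pi4$ and $(k+1)\theta_{k+1}\le(k+\frac12)\frac\pi2$. So $\kappa_k\ge c\rho$ and $\kappa_{k+1}\le C\rho$. It follows that $\omega\approx\rho$ and $P\ge c/\kappa_k$, which gives the lemma.
\end{proof}

\begin{lem}\label{quad}
Let $a_1,\dots,a_{m-1}>0>a_m$ and $\sum1/a_i\le0$. Then $\sum a_ix_i^2\ge0$ whenever $\sum x_i=0$.
\end{lem}

\begin{proof}
We have $x_m^2\le\big(\sum_{i<m}a_i^{-1}\big)\sum_{i<m}a_ix_i^2\le|a_m|^{-1}\sum_{i<m}a_ix_i^2$.
\end{proof}

\section{Two differential inequalities}

In this section $M$ solves \eqref{scaled}, and either (a) holds or $M$ is convex. In particular $P\ge0$. Write $\LL f=G^{ij}f_{ij}$ and $|\nabla f|_G^2=G^{ij}f_if_j$. The equation gives $\det(\rho I+\sqrt{-1}A)=Ve^{\sqrt{-1}\Theta}$. Hence $\rho VG^{-1}$ is the real part of $e^{-\sqrt{-1}\Theta}\operatorname{cof}(\rho I+\sqrt{-1}A)$, which is a combination of Newton tensors with constant coefficients. Therefore, as in \cite{QZ},
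\begin{equation}\label{div}
V\LL f=\dv(VG^{-1}\nabla f).
\end{equation}
Differentiating \eqref{scaled} and using $h_{llii}=h_{iill}+\kappa_l^2\kappa_i-\kappa_l\kappa_i^2$, we get
\begin{gather}
\sum_iG^{ii}h_{iil}=0,\label{first}\\
\sum_iG^{ii}h_{llii}=\sum_{i,j}(\kappa_i+\kappa_j)G^{ii}G^{jj}h_{ijl}^2+\kappa_l^2P-\kappa_lS.\label{second}
\end{gather}

We shall use the weight $\psi=-\log(1+v)\in[-\log2,0)$, which is bounded however steep the graph is.

\begin{lem}\label{weight}
We have $\LL\psi\ge|\nabla\psi|_G^2$ and $\LL\psi\ge1-\tau$.
\end{lem}

\begin{proof}
By \eqref{height} and \eqref{first}, $\LL v=-Sv$. So $\LL\psi=\frac{Sv}{1+v}+|\nabla\psi|_G^2$. Let $\gamma=\min_i\kappa_i^2G^{ii}\ge1-\tau$. Then $S\ge2\gamma$ and $|\nabla v|_G^2\ge\gamma(1-v^2)$. Hence $\LL\psi\ge\gamma\frac{2v+(1-v)}{1+v}=\gamma$.
\end{proof}

The first inequality is a curvature version of the Jacobi inequality of Wang-Yuan \cite{WangYuan}. The corresponding inequality for the mean curvature is in \cite{QZ}.

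\begin{lem}\label{jacobi}
On $\{\kappa_1>3\rho\}$ we have, in the viscosity sense and in distributions,
\[
\LL\log\kappa_1\ge\tfrac15|\nabla\log\kappa_1|_G^2+\kappa_1P-n.
\]
Consequently $b:=\log\kappa_1+(n+2)\psi$ satisfies, on the same set,
\begin{equation}\label{b}
\LL b\ge c|\nabla b|_G^2+\kappa_1P+1-(n+1)\tau.
\end{equation}
\end{lem}

\begin{proof}
Let a smooth function $\varphi$ touch $\kappa_1$ from above at a point where $\kappa_1$ has multiplicity $q$. By \cite[Lemma 5]{BCD}, applied to $-h$, at this point
\[
h_{ijl}=\varphi_l\delta_{ij}\quad(i,j\le q),\qquad
\varphi_{ll}\ge h_{11ll}+2\sum_{j>q}\frac{h_{1jl}^2}{\kappa_1-\kappa_j}.
\]
Put $x_i=G^{ii}h_{ii1}$, so that $\sum x_i=0$. The Codazzi equation gives $\varphi_j=x_j=0$ for $1<j\le q$. In the last sum we keep only the terms with $l=1$ or $l=j$. In \eqref{second} we drop the terms with distinct $i,j>1$, which are nonnegative. Collecting the rest,
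\[
\LL\varphi\ge\sum_{j>q}\frac{2G^{jj}\varphi_j^2}{\kappa_1-\kappa_j}
+\Big[2\kappa_1x_1^2+2\sum_{j>q}\frac{\rho^2+\kappa_1\kappa_j}{\kappa_1-\kappa_j}x_j^2\Big]+\kappa_1^2P-n\kappa_1.
\]
By \eqref{inverse}, $\frac2{\kappa_1-\kappa_j}\ge\frac4{3\kappa_1}$.

We claim that the bracket is at least $\frac43\kappa_1x_1^2$. This is clear if $\kappa_n\ge0$. Otherwise $n\ge3$, and we apply Lemma \ref{quad} to the coefficients $\kappa_1/n$ and $\frac{\kappa_1\kappa_j}{\kappa_1-\kappa_j}$, $j>q$. Their reciprocals add up to $\sum_i1/\kappa_i<0$. So the bracket is at least $2(1-\frac1n)\kappa_1x_1^2$, as claimed.

Since $\kappa_1^2G^{11}\ge\frac9{10}$, we obtain $\LL\varphi\ge\frac6{5\kappa_1}|\nabla\varphi|_G^2+\kappa_1^2P-n\kappa_1$. This is the viscosity inequality. The function $\kappa_1$ is locally semiconvex. Thus it has a second order expansion almost everywhere, and the singular part of its Hessian is nonnegative. The inequality therefore holds in distributions. Finally, \eqref{b} follows from Lemma \ref{weight}.
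\end{proof}

This already handles convex solutions whose phase is away from the multiples of $\frac\pi2$; compare the compactness theorem in \cite{Smith}.

\begin{lem}\label{poly}
A convex solution of \eqref{SLC} over $B_R$ satisfies
\[
|\sin2\Theta|\,\kappa_1(0)\le C(1+R^{-2}).
\]
\end{lem}

\begin{proof}
Here $\rho=1$, $\tau\le n$, and $2P=\sum|\sin(2\arctan\kappa_i)|\ge|\sin2\Theta|$. Let $\eta=1-4|x|^2/R^2$. At the maximum of $\eta^2\kappa_1$ on $B_{R/2}$, either $\kappa_1\le3$, or Lemma \ref{jacobi} gives $\kappa_1P\le n-2\LL\log\eta\le C(1+R^{-2})\eta^{-2}$.
\end{proof}

The second inequality concerns the volume element. Its algebra is akin to that of Gleason-Wolff \cite{GW} for the Hessian determinant of a harmonic function. See also \cite{CWY} for convex solutions of the special Lagrangian equation.

\begin{lem}\label{volume}
In case (a), $\LL\log V\ge-n^2$.
\end{lem}

\begin{proof}
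Differentiating $\log V=\frac12\log\det G$ twice gives
\[
(\log V)_{ll}=\sum_i\kappa_iG^{ii}h_{iill}+\sum_{i,j}(\rho^2-\kappa_i\kappa_j)G^{ii}G^{jj}h_{ijl}^2.
\]
The quantities $c_{ijl}=h_{ijl}\sqrt{G^{ii}G^{jj}G^{ll}}$ are totally symmetric, and $\sum_ic_{iil}=0$. By \eqref{second},
\[
\LL\log V=\sum_{i,j,l}(\rho^2+\kappa_i\kappa_j)c_{ijl}^2+P\sum_l\frac{\kappa_l^3}{\rho^2+\kappa_l^2}-S^2.
\]
The middle term is nonnegative since $\kappa_{n-1}\ge|\kappa_n|$. It suffices to show that $\sum\kappa_i\kappa_jc_{ijl}^2\ge0$, and we may assume $\kappa_n<0$. Put $r_i=1/\kappa_i$. For distinct indices, the coefficient of $c_{ijl}^2$ is $2\kappa_i\kappa_j\kappa_l(r_i+r_j+r_l)$, which is positive by \eqref{inverse}. The other terms form the sum over $l$ of
\[
Q_l=\sum_ia_ic_{iil}^2,\qquad a_l=\kappa_l^2,\qquad a_i=\kappa_i(\kappa_i+2\kappa_l)\quad(i\ne l).
\]

Fix $l$. Let $p=n$ if $l<n$, and $p=n-1$ if $l=n$. If $a_p\ge0$, then all the $a_i$ are nonnegative. So suppose $a_p<0$, and set
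\[
g(r)=\frac{r^2}{1+2r/r_l},\qquad s=-r_l-r_p\ge\sum_{i\ne l,p}r_i.
\]
The denominator of $g$ is positive on $[0,s]$. This is clear for $l<n$, and for $l=n$ the condition $a_p<0$ means $s<|r_n|/2$. Thus $1/a_i=g(r_i)>0$ for $i\ne l,p$, and $g(r)/r$ increases on $(0,s]$. Using the identity $g(s)+g(-r_l-s)=-r_l^2$, we find
\[
\sum_{i\ne l,p}\frac1{a_i}\le g(s)=-r_l^2-g(r_p)=-\frac1{a_l}-\frac1{a_p}.
\]
Lemma \ref{quad} now gives $Q_l\ge0$.
\end{proof}

\begin{lem}\label{semiconvex}
In case (a), suppose that $M$ is a graph over $B_4$ with $\kappa_1\le\Lambda$, where $\Lambda\ge1$. Then $|\kappa_n|\le\kappa_{n-1}\le C\Lambda^{1-2/n}$ over $B_3$.
\end{lem}

\begin{proof}
Fix $x_0\in B_3$ and let $\eta=1-|x-x_0|^2$. Consider the maximum point of $2\log\eta+\log V+(n^2+1)\psi$ in $B_1(x_0)$. There Lemmas \ref{weight} and \ref{volume} give
\[
0\ge1-C\frac\tau{\eta^2}-C\frac P\eta\ge1-C\frac\tau{\eta^2}-C\frac{\sqrt\tau}\eta.
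\]
So $\eta^2\le C\tau$ at this point, and \eqref{alg2} yields $\eta^2V\le C\sigma_{n-2}\le C\Lambda^{n-2}$. As $\psi$ is bounded, $\omega(x_0)^n\le V(x_0)\le C\Lambda^{n-2}$. The lemma follows from \eqref{alg1}.
\end{proof}

\section{Sobolev and Poincar\'e inequalities}

We begin with a curvature integral over an ambient ball. In contrast to the area estimate in \cite{QZ}, its bound does not involve the gradient.

\begin{lem}\label{mass}
If $M$ is a graph of type $k$ over $B_3$, then $\int_{M\cap\BB_1}\sigma_k\le C$.
\end{lem}

\begin{proof}
Let $f$ be a smooth function on $\R^{n+1}$ vanishing for $|x|\ge\frac52$, and let $0\le j\le k$. By \eqref{height},
\[
\dv(T_j\nabla t)=(j+1)\sigma_{j+1}v,\qquad T_j\nabla t=\sigma_j\nabla t+T_{j-1}\nabla v.
\]
Also $\langle\nabla t,\nabla f\rangle=D_tf+vD_\nu f$. Pair the second identity with $\nabla f$ and integrate both Newton tensor terms by parts. This gives
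\begin{equation}\label{identity}
\int\sigma_jD_tf=\int v\Big[T_{j-1}^{il}D^2f(e_i,e_l)-(j+1)\sigma_jD_\nu f-(j+1)\sigma_{j+1}f\Big].
\end{equation}
Note that $v$ times the area element is $dx$, and that $\sigma_0,\dots,\sigma_{k+1}\ge0$.

First take for $f$ cutoff functions of $x$ alone, on a decreasing sequence of balls. The left side of \eqref{identity} vanishes. Lemma \ref{type} and induction on $j$ give $\int_{B_2}\sigma_j\,dx\le C$ for all $j\le k+1$. Then take $j=k$ and $f=\zeta(x)\arctan t$, where $\zeta\ge0$ equals $1$ on $B_1$ and is supported in $B_2$. We obtain $\int\zeta\sigma_k/(1+t^2)\le C$.
\end{proof}

Let $\Sigma=\{(X,\nu)\}\subset\R^{n+1}\times\R^{n+1}$ be the Gauss lift of $M$, with the induced metric. Its volume density and the length of a gradient are
\[
U=\prod_i\sqrt{1+\kappa_i^2},\qquad|\nabla f|_\Sigma^2=\sum_i\frac{f_i^2}{1+\kappa_i^2}.
\]
For $\rho<1$ we have no bound on the mean curvature of $\Sigma$. Instead we show that $\Sigma$ is almost calibrated, and argue as Neves \cite{Neves} does for Lagrangian submanifolds.

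\begin{lem}\label{sobolev}
In cases (a) and (b), every compactly supported Lipschitz function $f\ge0$ on $M$ satisfies
\[
\Big(\int f^{\frac n{n-1}}U\Big)^{\frac{n-1}n}\le C\int\big(|\nabla f|_\Sigma+f\big)U.
\]
\end{lem}

\begin{proof}
If $\kappa_n\ge-1$, then $|\kappa_i|\le C$ for $i>k$ by \eqref{alg1}. So $U\approx\sum_{j=0}^k\sigma_j$ and $|\sigma_n|\le C\sigma_k$. If $\kappa_n<-1$, then all $|\kappa_i|>1$, so $U\approx-\sigma_n$. Hence, for a small $c_0=c_0(n)$,
\begin{equation}\label{calibrated}
\sum_{j=0}^k\sigma_j-c_0\sigma_n\ge cU.
\end{equation}

For a unit vector $a\in\R^{n+1}$, pull back the form $\iota_a(dx_1\wedge\dots\wedge dx_{n+1})$ by the map $(X,Y)\mapsto X+sY$, and write the result as $\sum_js^j\varpi_j^a$. The $n$-forms $\varpi_j^a$ have constant coefficients and are linear in $a$. At a point of $\Sigma$ where $\nu=a$, the form $\varpi_j^a$ restricts to $\sigma_j$ times the area form of $M$. By \eqref{calibrated} and linearity in $a$, there is $c_1(n)>0$ such that
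\[
\varpi^a:=\sum_{j=0}^k\varpi_j^a-c_0\varpi_n^a\ge c\,d\Sigma\qquad\text{on }\Sigma\cap\{|\nu-a|<c_1\}.
\]

Let $\Omega$ be a compact smooth domain in this part of $\Sigma$. By the isoperimetric inequality of Federer-Fleming \cite{FF}, the cycle $\partial\Omega$ bounds an integral current $Z$ in $\R^{2n+2}$ of mass at most $C|\partial\Omega|^{n/(n-1)}$. Since $\varpi^a$ is exact,
\[
c|\Omega|\le\int_\Omega\varpi^a=Z(\varpi^a)\le C|\partial\Omega|^{\frac n{n-1}}.
\]
The coarea formula gives the lemma for $f$ supported in $\{|\nu-a|<c_1\}$. A fixed partition of unity on $\mathbb S^n$ gives the general case, because $\nu$ is $1$-Lipschitz on $\Sigma$.
\end{proof}

The next lemma rules out closed tubes. It does not use the equation.

\begin{lem}\label{directions}
Let $1\le k\le n-1$ and $\delta>0$. There is $\epsilon=\epsilon(n,\delta)\in(0,1)$ with the following property. Suppose that $M$ is a smooth graph over $B_{1/\epsilon}$ passing through the origin, with $|\kappa_i|\le\epsilon$ for all $i>k$. Then there are orthonormal vectors $a_0,\dots,a_{n-k}\in\R^{n+1}$ such that
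\[
\langle\nu,a_l\rangle\le\delta\quad\text{on }M\cap\BB_1,\qquad0\le l\le n-k.
\]
\end{lem}

\begin{proof}
Suppose that the graphs $M_j$ of $u_j$ are counterexamples with $\epsilon_j\to0$. Put $r_j=1/(4\epsilon_j)$ and $K_j=\{|x|\le3r_j,\ t\ge u_j(x)\}$. Along a subsequence, the distance functions to $K_j$ converge locally uniformly to that of a closed set $K\ni0$.

\textbf{Step 1. $K$ is convex.} Write $r=r_j$ and $u=u_j$. The map $\Phi(x)=x+rDu/W$ has Jacobian $\prod(1+r\kappa_i)>0$, and $|\Phi(x)-x|<r$. Let $x_0\in B_r$ and $q=\Phi(x_0)$. The degree of $\Phi$ on $B_r(q)$ at the value $q$ is one. So $x_0$ is the only solution of $\Phi(x)=q$ in $B_r(q)$.

The function $u(x)-\sqrt{r^2-|x-q|^2}$ attains its minimum over $\overline B_r(q)$ in the interior, and its critical points solve $\Phi(x)=q$. The minimum is therefore at $x_0$. Thus the ball of radius $r$ tangent to $M_j$ from below at $X=(x_0,u(x_0))$ lies under the graph. That is,
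\begin{equation}\label{ball}
\langle Y-X,\nu(X)\rangle\le\frac{|Y-X|^2}{2r_j}\qquad\text{for all }Y\in K_j.
\end{equation}
Given $Q\notin K$, apply \eqref{ball} at a point $X_j\in K_j$ nearest to $Q$. There $\nu$ is a positive multiple of $Q-X_j$. In the limit we get a closed half-space that contains $K$ but not $Q$. So $K$ is convex.

Write $K=K'\times L$, where $L$ is a linear subspace and $K'\subset L^\perp$ contains no line. Let $d=\dim L^\perp$, and let $z$ denote the variable in $L^\perp$. We shall use twice the following fact. If a smooth function $\phi$ has a local maximum on $K_j$ at a point over $B_{r_j}$ where $D\phi\ne0$, then this point lies on $M_j$, and
\begin{equation}\label{touch}
h\ge D^2\phi/|D\phi|\quad\text{on the tangent space }(D\phi)^\perp.
\end{equation}

\textbf{Step 2. $d\le k+1$.} Suppose $d\ge k+2$. As $K'$ contains no line, there is a nonzero linear function $\ell$ on $L^\perp$ such that $\ell(z)-|z|$ is bounded below on $K'$. Let
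\[
\phi(z,y)=-\ell(z)+\gamma|z|^2-|y|^2,\qquad y\in L.
\]
Choose $r$ large and then $\gamma>0$ small, so that $\phi\le-1$ on $K\cap\partial\BB_r$ and $D\phi\ne0$ on $\overline\BB_r$. Since $\phi(0)=0$, the maximum of $\phi$ on $K_j\cap\overline\BB_r$ is attained in $\BB_r$ for large $j$. There \eqref{touch} bounds $h$ below on $L^\perp\cap(D\phi)^\perp$ by a positive constant independent of $j$. This space has dimension at least $k+1$, contradicting $\kappa_{k+1}\le\epsilon_j$.

\textbf{Step 3. If $d=k+1$, then $K'$ is unbounded.} Suppose $K'\subset\{|z|<r\}$. Since $K$ is preserved by upward translations, $E_{n+1}\in L$. So we can write $x=(z,y)\in\R^{k+1}\times\R^{n-k-1}$. For large $j$,
\begin{equation}\label{wall}
u_j>r^2+2\quad\text{on }\{|z|=r,\ |y|\le r^2+2\}.
\end{equation}
Fix such a $j$. Consider the maximum of
\[
\phi_T=|z|^2-|(y,t-T)|\quad\text{on }K_j\cap\{|z|\le r,\ |y|\le r^2+2\}.
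\]
It is attained, it is continuous in $T$, and it is nonnegative for $T=0$. It tends to $-\infty$ as $T\to-\infty$, because $u_j$ is bounded below on compact sets. So it equals $-1$ for some $T<0$.

At a maximum point, $|(y,t-T)|=1+|z|^2$. Hence $|y|\le r^2+1$ and $t\le r^2+1$, and \eqref{wall} gives $|z|<r$. Thus \eqref{touch} applies. Here $D\phi_T=(2z,-e)$, where $e$ is the unit vector along $(y,t-T)$. The vectors $(\xi,2\langle z,\xi\rangle e)$, $\xi\in\R^{k+1}$, are tangent, and $D^2\phi_T$ takes the value $2|\xi|^2$ on them. So $\kappa_{k+1}\ge2(1+4r^2)^{-3/2}$, which is a contradiction for large $j$.

\textbf{Step 4. Conclusion.} If $d\le k$, then $\dim L\ge n-k+1$. If $d=k+1$, then $\dim L=n-k$ and $K'$ contains a ray. In either case there are orthonormal vectors $a_0,\dots,a_{n-k}$ with $K+a_l\subset K$. By assumption, along a subsequence there are an index $l$ and points $X_j\in M_j\cap\BB_1$ with $\langle\nu(X_j),a_l\rangle>\delta$ and $X_j\to X\in K$. Choose $Y_j\in K_j$ tending to $X+a_l$. Then \eqref{ball} gives $\limsup\langle a_l,\nu(X_j)\rangle\le0$, a contradiction.
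\end{proof}

\begin{lem}\label{poincare}
Let $M$ be a graph of type $k$ over $B_3$, with $|\kappa_i|\le N$ for $i>k$, where $N\ge1$. Every Lipschitz function $f\ge0$ with compact support in $M\cap\BB_1$ satisfies
\[
\int f\sigma_k\le C\int|T_{k-1}\nabla f|+CN\int f\sigma_{k-1}.
\]
\end{lem}

\begin{proof}
Let $\delta=\delta(n)$ be chosen below, and put $s=\epsilon(n,\delta)/N$. Fix $X_0\in M\cap\BB_1$ and apply Lemma \ref{directions} to $(M-X_0)/s$. We get orthonormal vectors $a_l$ with $w_l:=\langle\nu,a_l\rangle\le\delta$ on $M\cap\BB_s(X_0)$. Let $a_l^T$ be their tangential parts, and set
\[
\xi=\sum_l(2+w_l)a_l^T.
\]
Since $\nabla a_l^T=-w_lA$ and $\nabla w_l=Aa_l^T$,
\[
\dv(T_{k-1}\xi)=\sum_l\Big[-k\sigma_kw_l(2+w_l)+\sum_i\kappa_i\sigma_{k-1}(\kappa|i)\langle a_l,e_i\rangle^2\Big].
\]
We have $-w(2+w)\ge w^2-4\delta$ for $-1\le w\le\delta$. Moreover, as there are $n-k+1$ vectors $a_l$,
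\[
\sum_l\Big[w_l^2+\sum_{i\le k}\langle a_l,e_i\rangle^2\Big]=n-k+1-\sum_{i>k}\sum_l\langle a_l,e_i\rangle^2\ge1.
\]
So Lemma \ref{type} gives $\dv(T_{k-1}\xi)\ge(c-C\delta)\sigma_k-CN\sigma_{k-1}$ on $M\cap\BB_s(X_0)$. Fix $\delta$ with $C\delta\le c/2$.

Take a maximal $s/2$-separated set $\{X_\alpha\}\subset M\cap\BB_1$, with corresponding fields $\xi_\alpha$. Let $\varphi_\alpha$ be standard cutoff functions, equal to $1$ on $\BB_{s/2}(X_\alpha)$ and supported in $\BB_s(X_\alpha)$. On $M\cap\BB_1$ we have $1\le\sum\varphi_\alpha\le C$ and $\sum|\nabla\varphi_\alpha|\le CN$. Hence $Z=\sum\varphi_\alpha\xi_\alpha$ satisfies
\[
|Z|\le C,\qquad\dv(T_{k-1}Z)\ge c\sigma_k-CN\sigma_{k-1}.
\]
Multiplying by $f$ and integrating by parts proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first bound the largest curvature linearly in terms of the small ones.

\begin{theorem}\label{linear}
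Let $M$ be a graph over $B_3$ solving \eqref{scaled} in case (a) or (b). If $|\kappa_i|\le N$ for $i>k$, where $N\ge1$, then $\kappa_1(0)\le Ne^{C/\rho}$.
\end{theorem}

\begin{proof}
Assume $u(0)=0$, and let $b$ be the function in Lemma \ref{jacobi}. For $r\le1$ and $e^\lambda\ge3\rho^{-2n}$, set
\[
M(\lambda,r)=M\cap\BB_r\cap\{b>\lambda\},\qquad m(\lambda,r)=\int_{M(\lambda,r)}\sigma_k.
\]
We have $\kappa_1>e^\lambda$ wherever $b\ge\lambda$, because $\psi<0$. Lemma \ref{mass} gives $m(\lambda,r)\le C$.

\textbf{Step 1. An energy inequality.} Let $r'<r$, and let $\eta$ be a cutoff function supported in $\BB_r$ and equal to $1$ on $\BB_{r'}$. Multiply \eqref{b} by $\widehat V\eta^2\chi(b)$, where $\chi(b)=\min\{1,(b-\lambda)_+/\epsilon\}$, and integrate by parts using \eqref{div}. The term containing $\chi'$ has a favorable sign. Absorbing the cross term and letting $\epsilon\to0$, we get
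\[
\int_{\{b>\lambda\}}\eta^2\widehat V\big(|\nabla b|_G^2+\kappa_1P+1\big)\le C\int_{\{b>\lambda\}}\big(\eta^2+|D\eta|^2\big)\widehat V\tau.
\]
Put
\[
\mathcal E=\widehat V|\nabla b|_G^2+(1+\kappa_n^2)\sigma_k+\rho^2\kappa_1\sigma_{k-1}.
\]
By \eqref{alg2}, the last inequality implies
\begin{equation}\label{energy}
\int_{M(\lambda,r')}\mathcal E\le\frac C{(r-r')^2}\,m(\lambda,r).
\end{equation}

We claim that on $M(\lambda,1)$,
\begin{equation}\label{pointwise}
U+\rho U|\nabla b|_\Sigma\le C\mathcal E.
\end{equation}
Since $|\nabla b|_\Sigma\le|\nabla b|_G$, it suffices to prove $U+\rho^2U^2/\widehat V\le C\mathcal E$. If $\kappa_k\ge1$, then $U\approx(1+\kappa_n^2)\sigma_k$ and $\rho^2U\le C\widehat V$, which is enough. If $\kappa_k<1$, then Lemmas \ref{type} and \ref{algebra} give $U\le C\rho^{-k}\sigma_k$, $\widehat V\ge c\rho^2\sigma_k$ and $\sigma_k\le C\sigma_{k-1}$. As $\kappa_1\ge\rho^{-2n}$,
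\[
U+\rho^2U^2/\widehat V\le C\rho^{-2k}\sigma_{k-1}\le C\rho^2\kappa_1\sigma_{k-1}.
\]
This proves \eqref{pointwise}.

\textbf{Step 2. A level of small mass.} Let $C_1\ge3$ be a constant to be chosen. The constants $C$ below do not depend on it. Define
\[
\lambda_0=\log(C_1N\rho^{-2n}),\qquad\lambda_1=\lambda_0+C_1/\rho.
\]
Apply Lemma \ref{poincare} to $f=\eta\min\{1,\rho(b-\lambda_0)_+/C_1\}$, where $\eta$ equals $1$ on $\BB_{1/2}$ and is supported in $\BB_{3/4}$. Since $\sigma_{k-1}(\kappa|i)$ does not involve $\kappa_i$, we have $|T_{k-1}\nabla b|\le CU|\nabla b|_\Sigma$. Also $|T_{k-1}\nabla\eta|\le C\sigma_{k-1}$, and $N\le\rho^2\kappa_1/C_1$ where $b>\lambda_0$. By \eqref{pointwise} and \eqref{energy},
\begin{equation}\label{small}
\begin{aligned}
m(\lambda_1,\tfrac12)&\le C\int_{M(\lambda_0,3/4)}\Big(\frac\rho{C_1}U|\nabla b|_\Sigma+N\sigma_{k-1}\Big)\\
&\le\frac C{C_1}\int_{M(\lambda_0,3/4)}\mathcal E\le\frac C{C_1}.
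\end{aligned}
\end{equation}

\textbf{Step 3. Iteration.} For $j\ge1$, let
\[
\lambda_j=\lambda_1+\frac{1-2^{1-j}}\rho,\qquad r_j=\frac14+2^{-j-1},\qquad m_j=m(\lambda_j,r_j).
\]
Let $\eta_j$ equal $1$ on $\BB_{r_{j+1}}$ and be supported in $\BB_{r_j'}$, where $r_j'=\frac12(r_j+r_{j+1})$ and $|D\eta_j|\le C2^j$. Apply Lemma \ref{sobolev} to $f=\eta_j\min\{1,2^j\rho(b-\lambda_j)_+\}$. Using $\sigma_k\le CU$, \eqref{pointwise} and \eqref{energy}, we find
\[
m_{j+1}^{\frac{n-1}n}\le C2^j\int_{M(\lambda_j,r_j')}\big(U+\rho U|\nabla b|_\Sigma\big)\le C8^jm_j.
\]
Hence $m_j\to0$, provided that $m_1$ is below a constant depending only on $n$. By \eqref{small}, this holds for a suitable $C_1=C_1(n)$. Since $\sigma_k>0$ and $b$ is continuous, $b(0)\le\lambda_1+1/\rho$. Therefore
\[
\kappa_1(0)\le2^{n+2}C_1N\rho^{-2n}e^{(C_1+1)/\rho},
\]
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
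Replacing $u$ by $-u$ if necessary, we assume $\Theta\ge0$. Then $|\kappa|\le\sqrt n\,\kappa_1$. Passing to the ball of radius $\min\{1,R/2\}$, we may also assume that $R\le1$ and that $u$ is smooth on $\overline B_R$.

\textbf{Case 1. $M$ is convex.} If $\Theta<\frac\pi4$, then $\kappa_1<1$. If $\vartheta:=\frac{n\pi}2-\Theta<\frac\pi4$, then \eqref{radius} gives $R\le\tan(\vartheta/n)\le\vartheta\le|\sin2\Theta|$. So $\kappa_1(0)\le CR^{-3}$ by Lemma \ref{poly}. For the remaining phases we dilate by $1/\rho$, with $\rho=R/3$, and are in case (b). By \eqref{alg1}, Theorem \ref{linear} applies with $N=C$. Scaling back gives \eqref{est}.

\textbf{Case 2. The phase is critical.} Let
\[
\beta=\max_{\overline B_R}\,(R-|x|)\log\kappa_1.
\]
We may suppose $\beta>0$. Let the maximum be attained at $x_0$, and put $d=R-|x_0|$. Then $\kappa_1(x_0)=e^{\beta/d}$, and
\[
\kappa_1\le\Lambda:=\exp\Big(\frac n{n-1}\cdot\frac\beta d\Big)\quad\text{on }B_{d/n}(x_0).
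\]
Dilate about $x_0$ by $1/\rho$, with $\rho=d/(4n)$. We obtain a graph over $B_4$ in case (a), with curvatures at most $\rho\Lambda\le\Lambda$. By Lemma \ref{semiconvex}, Theorem \ref{linear} applies with $N=C\Lambda^{1-2/n}$. It gives $\rho e^{\beta/d}\le C\Lambda^{1-2/n}e^{C/\rho}$. Taking logarithms,
\[
\frac\beta d\le\frac{n-2}{n-1}\cdot\frac\beta d+\frac Cd.
\]
Thus $R\log\kappa_1(0)\le\beta\le C$.
\end{proof}

\section{Discussion of the optimal rate}

Mooney-Shankar \cite{MS} obtain exponentially large Hessians for the special Lagrangian equation from the partial Legendre transform of a harmonic function with separated variables. We follow this idea. For \eqref{SLC} the transformed equation is nonlinear, so we perturb a separated solution of its linearization.

\begin{proof}[Proof of Theorem \ref{sharp}]
Adding flat variables does not change the phase, so it suffices to treat $n=k+1$. Write $x=(z,y)\in\R^k\times\R$.

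\textbf{Step 1. The transformed equation.} A function $w(p,y)$ with $w_{pp}>0$ defines $u$ by $z=w_p$ and $u=p\cdot w_p-w$. Then $Du=(p,-w_y)$ and $u_{zz}=w_{pp}^{-1}$. The Jacobian
\[
J[w]=\det\frac{\partial(x+\sqrt{-1}\,Du/W)}{\partial(p,y)}=\det w_{pp}\,\prod_i(1+\sqrt{-1}\kappa_i)
\]
is, by its first expression, a smooth function of $(p,w_y,D^2w)$ for arbitrary $w$. Put $W_0=\sqrt{1+|p|^2}$. At $w=0$ the Jacobian matrix is block diagonal, with blocks $\sqrt{-1}\,W_0^{-1}(I+p\otimes p)^{-1}$ and $1$. The first variations of these blocks are $w_{pp}$ and $-\sqrt{-1}\,w_{yy}/W_0$. Hence, for $|p|\le\frac12$ and small $(w_y,D^2w)$, the equation $\arg J[w]=\frac{k\pi}2$ takes the form
\begin{equation}\label{dual}
(1+|p|^2)(\delta_{ij}+p_ip_j)w_{p_ip_j}+w_{yy}=\mathcal N(p,w_y,D^2w).
\end{equation}
Here $\mathcal N$ is smooth, $O(k)$-invariant, and vanishes to second order in $(w_y,D^2w)$.

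For small $\rho>0$, put $(p,y)=\rho(\xi,s)$ and $w=\rho^2\widetilde w$. We write \eqref{dual} as $L_\rho\widetilde w=\mathcal N_\rho[\widetilde w]$. With $r_*=1/(2\rho)$, let
\[
\Omega_d=\{|\xi|<r_*-d,\ |s|<1-d\}.
\]
On $\Omega_0$ the operator $L_\rho$ is uniformly elliptic, with smooth bounds on its coefficients that do not depend on $\rho$.

\textbf{Step 2. A separated solution.} Let $r=|\xi|$ and $\alpha=1+\rho^2r^2$. Let $\phi(r)$ be the smooth radial solution of
\[
\alpha^2\phi''+(k-1)\alpha\phi'/r=\phi,\qquad\phi(0)=1,\quad\phi'(0)=0.
\]
Then $\phi'>0$ for $r>0$, since $\phi''>0$ at any first zero of $\phi'$. Hence $\phi''\le\phi$ and $\phi'\le\phi$.

Put $g=\alpha\phi'/r$, so that $g(0)=1/k$. We claim that $(k-\frac12)g<\phi$ on $[0,r_*]$. At a first point of equality we would have $\alpha^2\phi''=g/2$, and so
\[
g'=\frac g{\alpha r}\Big(\rho^2r^2-\frac12\Big)<0<\phi',
\]
which is impossible. It follows that $c\phi\le\phi''\le\phi$ on $[0,r_*]$. Thus $\widehat\phi=\phi/\phi(r_*)\le1$ satisfies $\widehat\phi(0)\le Ce^{-c/\rho}$, and its values are comparable on unit balls. Moreover $w_0=\widehat\phi\cos s$ satisfies $L_\rho w_0=0$, while
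\begin{equation}\label{barrier}
L_\rho\big(\widehat\phi\cos\tfrac{3s}2\big)=-\tfrac54\widehat\phi\cos\tfrac{3s}2\le-c\widehat\phi\quad\text{in }\Omega_0.
\end{equation}

\textbf{Step 3. Perturbation.} For functions on $\Omega_{1/4}$ that are radial in $\xi$, define
\[
\|f\|=\sup_{Z\in\Omega_{1/4}}\widehat\phi(Z)^{-1}\|f\|_{C^{2,1/2}(\Omega_{1/4}\cap B_1(Z))}.
\]
Interior estimates give $\|w_0\|\le C$. Fix a cutoff function $\zeta$ with uniformly bounded derivatives, radial in $\xi$, equal to $1$ on $\Omega_{1/2}$ and supported in $\Omega_{1/4}$. For small $\delta$ and $\|f\|\le\delta$, let $\mathcal Tf$ solve
\[
L_\rho(\mathcal Tf)=\zeta\mathcal N_\rho[\delta w_0+f]\quad\text{in }\Omega_0,\qquad\mathcal Tf=0\quad\text{on }\partial\Omega_0.
\]
This problem is solvable because $\Omega_0$ is convex. The local $C^{1/2}$ norms of the right side are at most $C\delta^2\widehat\phi$. The barrier \eqref{barrier} and the interior Schauder estimates give
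\[
\|\mathcal Tf\|\le C\delta^2,\qquad\|\mathcal Tf_1-\mathcal Tf_2\|\le C\delta\|f_1-f_2\|.
\]
For a small $\delta=\delta(n)$, the map $\mathcal T$ has a fixed point $f$. The function $\widetilde w=\delta w_0+f$ solves $L_\rho\widetilde w=\mathcal N_\rho[\widetilde w]$ in $\Omega_{1/2}$, and is smooth there by elliptic regularity. Since $\|f\|\le C\delta^2$, it satisfies
\[
c\delta\widehat\phi\le\widetilde w_{rr},\qquad|D^2\widetilde w|\le C\delta\widehat\phi.
\]

So $\widetilde w$ is strictly convex in $\xi$. As $\widehat\phi\ge c$ on $[r_*-1,r_*]$, the map $\xi\mapsto\widetilde w_\xi$ is, for each $|s|<\frac12$, a diffeomorphism onto a ball of radius at least $c\delta$. Hence $u$ is defined and smooth on $B_R$ with $R=c\delta\rho$, and $|Du|\le1$.

From $u_{zz}\ge(C\delta)^{-1}I$ we get $\kappa_k\ge c/\delta$. The sum $\sum\arctan\kappa_i$ is therefore within $\pi$ of $\frac{k\pi}2$. It is congruent to $\frac{k\pi}2$ modulo $2\pi$, so the two are equal. This forces $\kappa_{k+1}>0$, and $u$ is convex. Finally,
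\[
\kappa_1(0)\ge\frac c{\delta\widehat\phi(0)}\ge ce^{c/\rho}.
\]
Since $R$ is a fixed multiple of $\rho$, the theorem follows.
\end{proof}

\end{document}
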